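\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\kk}{\mathsf{k}}

\title{On tiny zero-sum subsequences and the Alon--Dubiner constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tz(G)$ be the least length forcing a sequence over a finite Abelian group $G$ to have a non-empty zero-sum subsequence of cross number at most $1$. For $G$ of rank $r$ and exponent $n$, Girard proved that $\tz(G)\le 2c_r(n-1)+1$, where $c_r$ is the Alon--Dubiner constant, which no valid constant can undercut. We remove the factor $2$ when $r\le2$, when $n$ is even, and when $\sum_{p\mid n}1/p\le1$, and we replace it by $1+2\cdot10^{-7}$ in the remaining case. In particular $\tz(C_n^2)=3n-2$ for every $n$, which is the rank two case of Girard's conjecture $\tz(C_n^r)=\eta(C_n^r)$. We also show that this conjecture is false in large rank, for instance for $n=24$.
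\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an additive finite Abelian group and $C_n$ is a cyclic group of order $n$. For a sequence $S=(g_1,\dots,g_\ell)$ over $G$, we write $|S|=\ell$ for its length, $\sigma(S)$ for its sum, and
$$\kk(S)=\sum_{i=1}^{\ell}\frac1{\ord(g_i)}$$
for its \emph{cross number}. Subsequences are identified with sets of positions. A non-empty sequence $T$ with $\sigma(T)=0$ is a \emph{tiny} zero-sum sequence if $\kk(T)\le1$, and a \emph{short} one if $|T|\le\exp(G)$.

\medskip
Let $\tz(G)$, respectively $\eta(G)$, be the least length forcing a tiny, respectively short, zero-sum subsequence. Then $\eta(G)\le\tz(G)$, with equality if $\exp(G)$ is prime, and $\tz(H)\le\tz(G)$ for every subgroup $H$.

\medskip
Answering a question of Erd\H{o}s and Lemke, Lemke and Kleitman \cite{LK} proved that $\tz(C_n)=n$, and Chung \cite{Ch} gave a second proof by graph pebbling. The general bound $\tz(G)\le|G|$ is due to Geroldinger \cite{Ge}. A much better one comes from the theorem of Alon and Dubiner \cite{AD} that there is a constant $c_r$ with
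\begin{equation}\label{AD}
\eta(C_n^r)\le c_r(n-1)+1\qquad\text{for all }n\ge1.
\end{equation}
We take $c_r$ as small as possible. One has $c_1=1$, and $c_2=3$ since $\eta(C_n^2)=3n-2$ (see \cite[Theorem 5.8.3]{GH}). A recent theorem of Han and Zhang \cite{HZ} gives $c_r\le\binom{2r}{r}$.

\begin{theorem}[Girard {\cite[Theorems 2.1 and 2.2]{Gi}}]\label{girard}
If $G$ has rank $r$ and exponent $n$, then
$$\tz(G)\le c_r(n-1)+1+c_r\sum_{d\mid n}\left(\frac{d}{P^+(d)^{\nu_{P^+(d)}(d)}}-1\right)\le 2c_r(n-1)+1,$$
where $P^+(d)$ is the largest prime factor of $d$, $\nu_p$ is the $p$-adic valuation, and $d=1$ contributes $0$.
\end{theorem}

The sum over $d$ vanishes only when $n$ is a prime power, and it is at least $n/P^+(n)-1$ when $n$ is squarefree. We know of no later improvement valid for all groups. Girard also conjectured that
\begin{align}
\tz(C_m\oplus C_n)&=2m+n-2&&\text{whenever }m\mid n,\label{conj1}\\
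\tz(C_n^r)&=\eta(C_n^r)&&\text{for all }n\text{ and }r.\label{conj2}
\end{align}
He proved \eqref{conj1} when $m=n$ is a prime power. For $p$ prime, it was then verified for $C_2\oplus C_{2p}$ by Fan, Gao, Peng, Wang and Zhong \cite{FGPWZ}, and for $C_3\oplus C_{3p}$, $p\ge5$, by Wang \cite{Wa}. Gao, Hui, Li, Qin and Yin \cite{GHLQY} added further families, including $C_n^2$ when the least prime factor of $n$ is at least the number of distinct prime factors of $n$.

\section{New results and plan of the paper}

The letters $p$ and $q$ denote primes. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of distinct prime divisors of $n$, and we set $\lambda(n)=\sum_{p\mid n}1/p$. Our main result is as follows.

\begin{theorem}\label{main}
Let $G$ be a finite Abelian group of rank $r$ and exponent $n$.
\begin{enumerate}
\item[(i)] If $r\le2$, or $n$ is even, or $\lambda(n)\le1$, then
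$$\tz(G)\le c_r(n-1)+1.$$
\item[(ii)] In the remaining case, one has $\omega(n)\ge9$ and
$$\tz(G)\le c_r(n-1)+1+c_r\,(\omega(n)-8)\,\tau(n)\le(1+2\cdot10^{-7})\,c_r(n-1)+1.$$
\end{enumerate}
\end{theorem}

Thus the sum in Theorem \ref{girard} either disappears or is replaced by a quantity of size $n^{o(1)}$. Since $\eta\le\tz$, no constant smaller than $c_r$ works for all groups of rank $r$. The constant in (i) is therefore the best one can ask for. We have not been able to extend (i) to the groups in (ii), whose exponents all exceed $3\cdot10^9$.

\medskip
The hardest part of (i) is the case $r=2$. It settles the common case of \eqref{conj1} and \eqref{conj2}.

\begin{theorem}\label{ranktwo}
For every $n\ge1$, one has $\tz(C_n\oplus C_n)=3n-2$.
\end{theorem}

One might hope to remove case (ii) by proving \eqref{conj2}. That conjecture, however, is false.

\begin{theorem}\label{counter}
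Let $n=2^km$, where $k\ge1$ and $m\ge3$ is odd. Then, for every $r\ge1$,
$$\eta(C_n^r)\le n^{2+r/(k+1)}+1.$$
The ratio $\tz(C_n^r)/\eta(C_n^r)$ grows exponentially with $r$ if $n=24$. It also does so if $n^{1/(k+1)}<9^{1/3}$, hence for any given $m$ once $k$ is large enough.
\end{theorem}

Section \ref{blocks} contains three counting inequalities, which already handle the case $\lambda(n)\le1$. In Section \ref{two} we combine them with a group algebra argument to prove Theorem \ref{ranktwo}. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorem \ref{counter} in Section \ref{large}. Section \ref{remarks} records what is left open.

\section{On weights and blocks}\label{blocks}

A group of rank $r$ and exponent $n$ embeds in $C_n^r$, so from now on $G=C_n^r$. The rank being understood, we put $\f(n)=\tz(C_n^r)-1$. Note that $\f(1)=0$ and $\f(p)=\eta(C_p^r)-1$.

The \emph{weight} of $g\in G$ is $w(g)=n/\ord(g)$, and the weight $w(T)$ of a sequence $T$ is the sum of the weights of its terms. For $d\mid n$, the image of $g$ in $G/dG\simeq C_d^r$ has order $d/\gcd(d,w(g))$. In particular, $g\in dG$ if and only if $d\mid w(g)$.

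A \emph{$d$-block} is a non-empty sequence $T$ with $\sigma(T)\in dG$ and $w(T)\le d$. Its \emph{slack} is $d-|T|\ge0$. Each term $g$ is a $w(g)$-block of slack $w(g)-1$, and the $n$-blocks are the tiny zero-sum sequences. We call a sequence \emph{free} if it contains no $n$-block. Blocks are a standard device here, going back to \cite{LK,Ch}; compare \cite[Section 4]{Gi}.

\begin{lemma}\label{basic}
Let $S$ be a sequence over $G$, and let $d\mid n$.
\begin{enumerate}
\item[(i)] If $de\mid n$, then from $x$ disjoint $d$-blocks one can form at least $(x-\eta(C_e^r)+1)/e$ disjoint $de$-blocks.
\item[(ii)] Any $\f(d)+1$ terms of $S$ whose weights divide $d$ contain a $d$-block.
\item[(iii)] Suppose $S$ is free. A family of disjoint subsequences of $S$, each of which is a $d'$-block for some multiple $d'$ of $d$, has at most $\f(n/d)$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the sums of the blocks in $dG/deG\simeq C_e^r$. As long as $\eta(C_e^r)$ blocks are unused, some non-empty set of at most $e$ of them has a $de$-block as its union.

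(ii) The image of such a term $g$ in $G/dG$ has order $d/w(g)$. A tiny zero-sum subsequence of the images therefore comes from a $d$-block.

(iii) A $d'$-block $T$ satisfies $w(T)\le d'\le w(\sigma(T))$, that is, $\kk(T)\le1/\ord(\sigma(T))$. The sums of the members lie in $dG\simeq C_{n/d}^r$, and a tiny zero-sum subsequence of these sums would give one of $S$.
\end{proof}

Given $S$, let $x_w$ be the number of its terms of weight $w$. Let $N=|S|-x_1$, and for $d>1$ let $N_d$ be the number of terms whose weight is divisible by $d$. Clearly $N\le\sum_{p\mid n}N_p$.

\begin{proposition}\label{ineq}
Let $S$ be a free sequence over $G$. For every divisor $d>1$ of $n$ and every prime $p\mid n$,
\begin{align}
x_1+dN_d&\le\eta(C_d^r)-1+d\,\f(n/d),\label{A1}\\
|S|+(p-1)N_p&\le p\,\f(n/p)+\sum_{w\mid n,\ p\nmid w}\min\{x_w,\f(p)\}.\label{A2}
\end{align}
Moreover, let $d\mid n$, and suppose that at most $b$ terms of $S$ have a weight not dividing $d$. If $S$ contains disjoint $d$-blocks of total slack $s$, then
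\begin{equation}\label{B}
|S|-b+s\le\f(d)+d\,\f(n/d).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{A1}, form $d$-blocks from the terms of weight $1$ by Lemma \ref{basic}(i). Then apply Lemma \ref{basic}(iii) to these blocks together with the $N_d$ terms of weight divisible by $d$.

For \eqref{A2}, the terms of a given weight $w$ prime to $p$ yield at least $(x_w-\min\{x_w,\f(p)\})/p$ disjoint $pw$-blocks. Apply Lemma \ref{basic}(iii), with $d=p$, to all these blocks and to the $N_p$ terms of weight divisible by $p$, and multiply by $p$.

For \eqref{B}, set aside the given blocks, say $j$ of them, which contain $jd-s$ terms. Set aside also the terms whose weight does not divide $d$. By Lemma \ref{basic}(ii), we can remove $d$-blocks from the rest until at most $\f(d)$ terms are left. Each has at most $d$ terms, and by Lemma \ref{basic}(iii) there are at most $\f(n/d)-j$ of them.
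\end{proof}

Playing \eqref{A2} against \eqref{B}, as we shall do, imitates Chung's proof \cite{Ch}. Counterparts of \eqref{A1} and \eqref{A2} for cyclic groups appear in the work of Gao and Mu \cite{GM} on zero-sum subsequences of cross number exactly $1$. The hypothesis $\lambda(n)\le1$ below was used for cyclic groups by Denley \cite{De}.

\begin{proposition}\label{lambda}
Suppose that $\eta(C_p^r)\le c(p-1)+1$ for all $p\mid n$. If $\lambda(n)\le1$, then $\f(n)\le c(n-1)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $S$ be free. Since $N\le\sum_{p\mid n}N_p$ and $\lambda(n)\le1$, some $p\mid n$ satisfies $pN_p\ge N$. By \eqref{A1},
$$|S|\le x_1+pN_p\le c(p-1)+pc(n/p-1)=c(n-1).\qedhere$$
\end{proof}

\section{Groups of rank two}\label{two}

Let $\mathsf D(H)$ be the least length forcing a non-empty zero-sum subsequence over $H$. We use the following classical results.
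\begin{itemize}
\item (Olson \cite{Ol}) One has $\mathsf D(C_M^2)=2M-1$, and $\mathsf D(\bigoplus_iC_{p^{a_i}})=1+\sum_i(p^{a_i}-1)$. Any product of $3p-2$ elements of the form $1-X^h$ vanishes in the group algebra $\mathbb F_p[C_p^3]$.
\item (Reiher \cite{Re}) Any $4k-3$ terms of $C_k^2$ contain $k$ terms with sum zero.
\end{itemize}
The case $e=1$ of the next lemma is known (see \cite{GGS}).

\begin{lemma}\label{coset}
Let $e$ be $1$ or a prime divisor of $M$, and let $\Gamma$ be a subgroup of index $e$ in $C_M^2\oplus\mathbb Z/M\mathbb Z$. Let $Z$ be a sequence of length $2M+M/e-2$ over $C_M^2$ such that $(z,1)\in\Gamma$ for each term $z$. Then $Z$ has a non-empty zero-sum subsequence of length divisible by $M$. In particular, $Z$ has a short zero-sum subsequence.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial. Let $p=e$ if $e>1$, and let $p$ be any prime divisor of $M$ otherwise. Write $M=Pk$, where $P$ is a power of $p$ and $p\nmid k$. Then
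$$|Z|=k(2P+P/e-3)+3k-2.$$
By Reiher's theorem, we can remove successively $2P+P/e-3$ subsequences of length $k$ with sums in $kC_M^2$. Apply the induction hypothesis, with index $1$, to the images in $C_k^2$ of the last $3k-2$ terms. It gives one more non-empty subsequence with sum in $kC_M^2$ and length divisible by $k$.

For each of these $2P+P/e-2$ subsequences $T$, the pair $(\sigma(T),|T|)$ lies in the Sylow $p$-subgroup of $\Gamma$. That subgroup is isomorphic to $C_P^2\oplus C_{P/e}$, whose Davenport constant is $2P+P/e-2$. This proves the first assertion.

The subsequence obtained has length $M$ or $2M$. In the second case it splits into two non-empty zero-sum sequences, because $\mathsf D(C_M^2)=2M-1$, and one of them is short.
\end{proof}

\begin{lemma}\label{absorb}
Let $p\mid M$, and let $Z$ be a sequence over $C_M^2$ with no short zero-sum subsequence and with $|Z|>2M+M/p+3p-7$. For every $y\in C_M^2$, there is a non-empty subsequence of $Z$ of length at most $p-1$ with sum in $pC_M^2$, or there is a subsequence $T$ of $Z$ with $|T|\le p-1$ and $y+\sigma(T)\in pC_M^2$.
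\end{lemma}

\begin{proof}
Put $H=(C_M^2/pC_M^2)\oplus\mathbb Z/p\mathbb Z$ and $\phi(z)=(z+pC_M^2,1)$. Choose a subsequence $U$ of $Z$, maximal for inclusion, such that
$$\Pi=\prod_{u\in U}\bigl(1-X^{\phi(u)}\bigr)\ne0\quad\text{in }\mathbb F_p[H].$$
Then $|U|\le3p-3$. By maximality, the subgroup $K=\{h\in H:X^h\Pi=\Pi\}$ contains $\phi(z)$ for every term $z$ outside $U$.

Suppose that $K\ne H$. Then $(1-X^h)\Pi\neq0$ for some $h$, so $|U|\le3p-4$. Also $K$ lies in a subgroup of index $p$, so by Lemma \ref{coset} at most $2M+M/p-3$ terms lie outside $U$. This contradicts the assumption on $|Z|$.

Hence $K=H$, and all coefficients of $\Pi$ are equal and non-zero. In particular, $-\phi(y)=\sum_{u\in T}\phi(u)$ for some subsequence $T$ of $U$. Thus $y+\sigma(T)\in pC_M^2$ and $|T|\in\{p-1,2p-1\}$. If $|T|=p-1$, we are done. Otherwise, as $\mathsf D(C_p^2)=2p-1$, the sequence formed by $y$ and $T$ splits into two non-empty parts with sums in $pC_M^2$. Either the part containing $y$ has at most $p$ terms, or the other part has at most $p-1$ terms.
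\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
We have $\tz(C_n^2)\ge\eta(C_n^2)=3n-2$. Suppose the reverse inequality fails, and take $n$ minimal. Then $\f(d)\le3(d-1)$ for all $d<n$, and there is a free sequence $S$ over $G=C_n^2$ with $|S|=3n-2$. By Proposition \ref{lambda}, $\lambda(n)>1$. So the largest prime factor $q$ of $n$ is at least $5$. Put $m=n/q$ and $b=N_q$.

As $x_1=3n-2-N$, inequalities \eqref{A1} and \eqref{A2} become
\begin{align}
dN_d&\le N-1&&(d\mid n,\ d>1),\label{e1}\\
(p-1)N_p+1&\le\sum_{w>1,\ p\nmid w}\min\{x_w,3(p-1)\}&&(p\mid n).\label{e2}
\end{align}
Every weight prime to $q$ divides $m$. So \eqref{B}, with $d=m$, shows that
\begin{equation}\label{e3}
\text{any family of disjoint $m$-blocks in $S$ has total slack at most }b-1.
\end{equation}

\smallskip
\emph{Step 1: we have $q\ge7$.} Suppose $q=5$, and put $t=N-1$. By \eqref{e1}, $t+1\le N_2+\frac8{15}t$ and $N_2\le t/2$. Hence $N_2\ge1+\frac7{15}t$ and $t\ge30$. An odd weight other than $1$, $3$, $5$ is divisible by $9$, $15$ or $25$. So \eqref{e2} and \eqref{e1} give
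$$2+\tfrac7{15}t\le N_2+1\le6+\left(\tfrac19+\tfrac1{15}+\tfrac1{25}\right)t.$$
This forces $t<17$, a contradiction.

\smallskip
\emph{Step 2: we have $N-1<\frac12(q-3)m$.} First let $q\ge11$. Consider the $N-b$ terms whose weight is greater than $1$ and prime to $q$. By Lemma \ref{basic}(ii), we can remove $m$-blocks from them until at most $3(m-1)$ terms are left. Each such block has length at most $m/2$, hence at most its slack. By \eqref{e3}, $N-b<3m+b$. Since $b<N/q$, we get
$$N<\frac{3q}{q-2}\,m<4m\le\tfrac12(q-3)m.$$

Now let $q=7$. The condition $\lambda(n)>1$ forces $n=2^a\cdot105k$ with $a\ge1$ and $k$ odd. By \eqref{e1}, $N\le N_2+\frac{71}{105}(N-1)$, that is,
\begin{equation}\label{e4}
\tfrac{34}{105}(N-1)\le N_2-1.
\end{equation}
We have $\tau(105k)\le8\tau(k)\le4(k+1)$, so \eqref{e2} gives $N_2-1\le3\tau(105k)-5\le19k$. Therefore $N-1<60k\le2m$, as required.

\smallskip
\emph{Step 3: every term whose weight is prime to $q$ has weight at most $b$.} We claim that if $pw\mid m$ and $S$ contains a $w$-block $Y$ of slack $s$, then $S$ contains a $pw$-block of slack at least $s$. Starting from a single term $g$ and applying the claim repeatedly, we reach an $m$-block of slack at least $w(g)-1$. Then \eqref{e3} gives $w(g)\le b$.

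To prove the claim, put $M=n/w$. At least $3n-2-N-w$ terms of weight $1$ lie outside $Y$. By Lemma \ref{basic}(i), they yield at least $3M-4-(N-1)/w$ disjoint $w$-blocks. The sums of these blocks form a sequence $Z$ over $wG\simeq C_M^2$, which has no short zero-sum subsequence because $S$ is free. By Step 2,
$$N-1<\tfrac12(n-3m)\le(1-1/p)(n-3pw),$$
whence $|Z|>2M+M/p+3p-7$.

Apply Lemma \ref{absorb} with $y=\sigma(Y)$. In the first alternative, the union of at most $p-1$ of our $w$-blocks is a $pw$-block, and its slack is at least $w>s$. In the second, the union of $Y$ with at most $p-1$ of them is a $pw$-block of slack at least $s$. The claim follows.

\smallskip
\emph{Step 4: conclusion.} For $p\mid n$, let $R_p$ be the number of divisors $w$ of $n$ that are prime to $pq$ and satisfy $1<w\le b$. The weights divisible by $q$ contribute at most $b$ to the sum in \eqref{e2}. By Step 3,
\begin{equation}\label{e5}
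(p-1)N_p+1\le3(p-1)R_p+b.
\end{equation}
Since $R_p\le b(1-1/p)$, this gives $N_p<3b<3N/q$. Together with \eqref{e1} and $N\le\sum_{p\mid n}N_p$, we obtain
$$1<\sum_{p\le q}\min\left\{\frac1p,\frac3q\right\}.$$
For $q=11$, $13$, $17$, $19$, $23$, $29$, $31$, this sum is less than $0.98$, $0.98$, $0.90$, $0.90$, $0.85$, $0.78$, $0.78$ respectively. For $q\ge37$ it is at most $1$, because there are at most $q/3$ primes up to $q$ (count the integers prime to $6$, discard $1$, $25$, $35$, and add $2$, $3$).

So $q=7$. By \eqref{e4}, \eqref{e5} and $7b\le N-1$, we have $\frac{34}{15}b\le3R_2+b-2$, that is, $3R_2\ge\frac{19}{15}b+2$. Every integer counted by $R_2$ is an odd multiple of $3$ or of $5$, so
$$3R_2\le3\left(\frac{b+3}6+\frac{b+5}{10}\right)=\frac45b+3.$$
Hence $b\le2$. But then $R_2=0$, which contradicts $3R_2\ge\frac{19}{15}b+2$.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

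In this section $c=c_r$. Let $E(n)$ be the least non-negative real number such that
$$\f(n)\le c\,\bigl(n-1+E(n)\bigr).$$
By Proposition \ref{lambda}, $E(n)=0$ whenever $\lambda(n)\le1$.

\begin{proposition}\label{odd}
Let $n$ be odd. If $\omega(n)\le8$, then $\lambda(n)<1$ and $E(n)=0$. If $\omega(n)\ge9$, then $n>3\cdot10^9$ and
$$E(n)\le(\omega(n)-8)\,\tau(n)\le2\cdot10^{-7}(n-1).$$
\end{proposition}

\begin{proof}
The reciprocals of the eight primes $3,5,\dots,23$ add up to less than $0.999$. This gives the first assertion.

Now write $n=dp^a$ with $a\ge1$ and $p\nmid d$, and let $S$ be free. Since $E(p^a)=0$, inequalities \eqref{B} and \eqref{A2} give
\begin{align*}
|S|-N_p&\le c\,\bigl(n-1+E(d)\bigr),\\
|S|+(p-1)N_p&\le c\,\bigl(n-1+pE(n/p)+(p-1)(\tau(d)-1)\bigr).
\end{align*}
Add $p-1$ times the first line to the second, and divide by $p$. This yields $E(n)\le E(n/p)+E(d)+\tau(d)$. By induction on $a$, we get $E(n)\le(a+1)E(d)+a\tau(d)$, so that
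$$\frac{E(n)}{\tau(n)}\le\frac{E(d)}{\tau(d)}+1.$$
Induction on $\omega(n)$ now gives $E(n)\le(\omega(n)-8)\tau(n)$ for $\omega(n)\ge8$.

Finally, $3\cdot5\cdots29=3\,234\,846\,615$ and $\tau(n)/n\le\prod_{p\mid n}2/p$. For $\omega=\omega(n)\ge9$, it follows that
$$\frac{(\omega-8)\,\tau(n)}{n}\le(\omega-8)\left(\frac2{31}\right)^{\omega-9}\frac{2^9}{3\,234\,846\,615}<1.6\cdot10^{-7}.\qedhere$$
\end{proof}

For even exponents we exploit the fact that \eqref{AD} is far from tight at $n=2$. Recall that a \emph{cap} in $\mathbb F_3^r$ is a set containing no three distinct points with sum zero. Translate a cap $A$ so that it contains $0$, and take each of its non-zero points twice. The resulting sequence has no short zero-sum subsequence, so
\begin{equation}\label{cap}
\eta(C_3^r)\ge2(|A|-1)+1.
\end{equation}

\begin{proposition}\label{even}
If $r\ge3$ and $n$ is even, then $E(n)=0$.
\end{proposition}

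\begin{proof}
The set $\{(x,y,x^2+y^2):x,y\in\mathbb F_3\}\times\{0,1\}^{r-3}$ is a cap, so \eqref{cap} gives $c\ge9\cdot2^{r-3}-1$. Hence $\gamma=\f(2)=2^r-1$ satisfies $\gamma\le\frac89c$. By Proposition \ref{lambda}, $\f(2^a)\le\gamma(2^a-1)$ for all $a$.

Write $n=2^ad$ with $d$ odd. We may assume $d\ge3$, and we use induction on $a\ge1$. Whether $a=1$ or $a>1$, we have $E(n/2)\le E(d)$. Let $S$ be free. Its terms of weight $d$ are $d$-blocks of slack $d-1\geq1$, so \eqref{B} and \eqref{A2} give
\begin{align*}
|S|-N_2+x_d&\le c\,\bigl(d-1+E(d)\bigr)+\gamma(n-d),\\
|S|+N_2&\le c\,\bigl(n-2+2E(d)\bigr)+\gamma(\tau(d)-1)+x_d.
\end{align*}
Adding these and using $\gamma\le\frac89c$, we obtain
$$2|S|\le2c(n-1)+\frac c9\bigl(27E(d)+8\tau(d)-17-(n-d)\bigr).$$
As $n-d\ge d$, it remains to check that $27E(d)+8\tau(d)\le d+17$ for odd $d$.

If $d<45$, then $E(d)=0$ and $\tau(d)\le4$. Moreover $d\ge9$ when $\tau(d)=3$, and $d\ge15$ when $\tau(d)=4$, so the inequality holds. If $d\ge45$, we use $\tau(d)\le\sqrt d+1$, which is valid for odd $d$. It gives $8\tau(d)\le d+17$, and this suffices when $E(d)=0$. When $E(d)>0$, Proposition \ref{odd} shows that $d>3\cdot10^9$ and that both $27E(d)$ and $8\tau(d)$ are less than $d/2$.
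\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\tz(G)\le\f(n)+1$. The case $r=1$ is the theorem of Lemke and Kleitman, and the case $r=2$ follows from Theorem \ref{ranktwo}. For $r\ge3$, part (i) follows from Propositions \ref{lambda} and \ref{even}, and part (ii) from Proposition \ref{odd}.
\end{proof}

\section{A counterexample in large rank}\label{large}

The invariant $\tz$ cannot decrease when one passes to a larger group. We now show that $\eta$ can, even among groups of the form $C_n^r$ with $r$ fixed. The idea is to pair off the terms $k$ times, in all possible ways at once. Each round spreads the sums over more values, until there is no room left for them in $2^kG$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S$ be a sequence of length $\ell$ over $G=C_n^r$ with no zero-sum subsequence of length $n$. For $0\le j\le k$, let $\mathcal B_j$ be the family of subsequences $B$ with $|B|=2^j$ and $\sigma(B)\in2^jG$.

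For a given $z\in2^jG$, there cannot be $n/2^j$ disjoint members of $\mathcal B_j$ with sum $z$. The union of a maximal family of disjoint such members is therefore a set $H_{j,z}$ of fewer than $n$ positions, and it meets every member of $\mathcal B_j$ with sum $z$.

Put $\Lambda=(m/2)^{r/(k+1)}$ and $L=n\Lambda\ge n$. We construct functions $\mu_j:\mathcal B_j\to\mathbb R_{\ge0}$, called masses, such that
\begin{enumerate}
\item[(a)] the members containing any given position have total mass at most $1$;
\item[(b)] the members with any given sum have total mass at most $n\Lambda^{-j}$;
\item[(c)] the total mass of $\mathcal B_j$ is at least $2^{-j}\ell-2^rL$.
\end{enumerate}
For $j=0$ we take $\mu_0=1$.

Suppose that $\mu_j$ is constructed and $j<k$. Divide $\mathcal B_j$ into $2^r$ classes according to $\sigma(B)$ modulo $2^{j+1}G$. In a class of total mass $u$, let each unordered pair of disjoint members $B,B'$ contribute
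$$\frac{\mu_j(B)\,\mu_j(B')}{\max\{u,L\}}$$
to $\mu_{j+1}(B\cup B')$. Note that $B\cup B'\in\mathcal B_{j+1}$.

The pairs involving a given $B$ contribute at most $\mu_j(B)$ in all, which proves (a).

If $\sigma(B\cup B')=z$, then one of the two members, say $B$, meets $H_{j+1,z}$. By (a), such members $B$ have total mass at most $n$. Once $B$ is chosen, the sum of $B'$ is determined. The members with sum $z$ thus receive mass at most $n\cdot n\Lambda^{-j}/L=n\Lambda^{-j-1}$, which proves (b).

By (a), the members meeting a given $B$ have total mass at most $2^j\le L$. A class of mass $u\ge L$ therefore contributes at least $(u-L)/2$, and the same is trivially true if $u<L$. Summing over the $2^r$ classes proves (c).

Now take $j=k$. Since $|2^kG|=m^r$, properties (b) and (c) give
$$2^{-k}\ell-2^rn\Lambda\le m^rn\Lambda^{-k}=2^rn\Lambda.$$
As $2^r\Lambda=n^{r/(k+1)}$ and $2^{k+1}\le n$, we conclude that $\ell\le n^{2+r/(k+1)}$. This proves the upper bound.

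On the other hand, $\tz(C_n^r)\ge\tz(C_m^r)\ge\eta(C_m^r)$. Edel \cite{Ed} constructed caps in $\mathbb F_3^r$ of size at least $2.217^r$ for all large $r$, whereas $24^{1/4}<2.214$. In view of \eqref{cap}, this settles the case $n=24=2^3\cdot3$.

For any odd $m\ge3$, Elsholtz \cite{El} constructed sequences over $C_m^{r-1}$ of length at least $9^{\lfloor(r-1)/3\rfloor}$ with no zero-sum subsequence of length $m$. Appending a coordinate equal to $1$ to each term gives $\eta(C_m^r)>9^{\lfloor(r-1)/3\rfloor}$. This settles the case $n^{1/(k+1)}<9^{1/3}$. Finally, for fixed $m$, one has $n^{1/(k+1)}\to2<9^{1/3}$ as $k\to\infty$.
\end{proof}

\section{A few concluding remarks}\label{remarks}

The last proof only uses zero-sum subsequences of length exactly $n$, so it also bounds the Erd\H{o}s--Ginzburg--Ziv constant of $C_{2^km}^r$. For odd $m\geq3$, Bhowmick \cite{Bh} showed that the exponential growth rate of this constant, as $r\to\infty$, is strictly larger than $2$. By Theorem \ref{counter}, that rate tends to $2$ as $k\to\infty$.

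\medskip
Since \eqref{conj2} fails, we suggest the following weaker statement in its place.

\begin{conjecture}
Every finite Abelian group $G$ of rank $r$ and exponent $n$ satisfies $\tz(G)\le c_r(n-1)+1$.
\end{conjecture}

By Theorem \ref{main}, it is open only when $r\ge3$, $n$ is odd and $\lambda(n)>1$. Our proof in rank two does not carry over to that case. In higher rank, the argument of Lemma \ref{absorb} produces subsequences of length up to $rp$, which need not split into short pieces.

\medskip
We also leave \eqref{conj1} open for general $m<n$, and we do not know the least rank in which \eqref{conj2} fails. By Theorem \ref{ranktwo}, that rank is at least $3$.

\begin{thebibliography}{99}

\bibitem{AD} N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

\bibitem{Bh} K. Bhowmick, \emph{Cyclic fibers and exponential lower bounds for Erd\H{o}s--Ginzburg--Ziv constants}, arXiv:2611.15210.

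\bibitem{Ch} F. Chung, \emph{Pebbling in hypercubes}, SIAM J. Discrete Math. \textbf{2} (1989), 467--472.

\bibitem{De} T. Denley, \emph{On a result of Lemke and Kleitman}, Combin. Probab. Comput. \textbf{6} (1997), 39--43.

\bibitem{Ed} Y. Edel, \emph{Extensions of generalized product caps}, Des. Codes Cryptogr. \textbf{31} (2004), 5--14.

\bibitem{El} C. Elsholtz, \emph{Lower bounds for multidimensional zero sums}, Combinatorica \textbf{24} (2004), 351--358.

\bibitem{FGPWZ} Y. Fan, W. Gao, J. Peng, L. Wang and Q. Zhong, \emph{Remarks on tiny zero-sum sequences}, Integers \textbf{13} (2013), \#A52.

\bibitem{GHLQY} W. Gao, W. Hui, X. Li, X. Qin and Q. Yin, \emph{On tiny zero-sum sequences over finite abelian groups}, Colloq. Math. \textbf{168} (2022), 311--324.

\bibitem{GM} W. Gao and Y. Mu, \emph{Zero-sum subsequences of cross number $1$ over cyclic groups}, arXiv:2611.23852.

\bibitem{Ge} A. Geroldinger, \emph{On a conjecture of Kleitman and Lemke}, J. Number Theory \textbf{44} (1993), 60--65.

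\bibitem{GGS} A. Geroldinger, D. J. Grynkiewicz and W. A. Schmid, \emph{Zero-sum problems with congruence conditions}, Acta Math. Hungar. \textbf{131} (2011), 323--345.

\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-unique factorizations. Algebraic, combinatorial and analytic theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gi} B. Girard, \emph{On a combinatorial problem of Erd\H{o}s, Kleitman and Lemke}, Adv. Math. \textbf{231} (2012), 1843--1857; arXiv:1010.5042.

\bibitem{HZ} D. Han and H. Zhang, \emph{On the Erd\H{o}s--Ginzburg--Ziv problem for $\mathbb Z_n^r$}, arXiv:2610.40095.

\bibitem{LK} P. Lemke and D. Kleitman, \emph{An addition theorem on the integers modulo $n$}, J. Number Theory \textbf{31} (1989), 335--345.

\bibitem{Ol} J. E. Olson, \emph{A combinatorial problem on finite abelian groups I, II}, J. Number Theory \textbf{1} (1969), 8--10 and 195--199.

\bibitem{Re} C. Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.

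\bibitem{Wa} L. Wang, \emph{Tiny zero-sum sequences over some special groups}, Open Math. \textbf{18} (2020), doi:10.1515/math-2020-0040.

\end{thebibliography}
\end{document}
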